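\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Infinitely many positive solutions to a competitive purely critical elliptic system in domains with nontrivial topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for positive solutions to the competitive system
\begin{equation*}
\begin{cases}
-\Delta u=\mu_{1}|u|^{2^{*}-2}u+\lambda\alpha |u|^{\alpha-2}|v|^{\beta}u & \text{in }\Omega,\\
-\Delta v=\mu_{2}|v|^{2^{*}-2}v+\lambda\beta |u|^{\alpha}|v|^{\beta-2}v & \text{in }\Omega,\\
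u=v=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation*}
in a bounded smooth domain $\Omega\subset\R^N$, with $\mu_1,\mu_2>0$, $\lambda<0$, $\alpha,\beta>1$ and $\alpha+\beta=2^*=\frac{2N}{N-2}$.

For $N\geq4$ we show that, in a generic domain with nontrivial $\Z_2$-homology, there are infinitely many positive fully nontrivial solutions for almost every $\lambda<0$. For the cubic system in dimension $4$ this is true for every $\lambda<0$. Neither symmetries nor small holes are required.

The same conclusions hold, with no genericity assumption, in a class of domains with a fixed finite group of symmetries.
\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation} \label{eq:system}
\begin{cases}
-\Delta u=\mu_{1}|u|^{2^{*}-2}u+\lambda\alpha |u|^{\alpha-2}|v|^{\beta}u,\\
-\Delta v=\mu_{2}|v|^{2^{*}-2}v+\lambda\beta |u|^{\alpha}|v|^{\beta-2}v,\\
u,v\in D^{1,2}_0(\Omega),
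\end{cases}
\end{equation}
in a bounded smooth domain $\Omega$ of $\R^N$, $N\geq3$. Here $\mu_1,\mu_2>0$, $\alpha,\beta>1$ and $\alpha+\beta=2^*:=\frac{2N}{N-2}$. Systems of this form model mixtures of two Bose-Einstein condensates. We deal with the \emph{competitive} case $\lambda<0$, in which the condensates repel each other. As in \cite{cf}, we call a solution \emph{fully nontrivial} if $u\neq0$ and $v\neq0$, and \emph{positive} if $u,v\geq0$. We call the system \emph{cubic} if $N=4$ and $\alpha=\beta=2$.

The solvability of the single equation
\begin{equation} \label{eq:bc}
-\Delta w=|w|^{2^*-2}w,\qquad w\in D^{1,2}_0(\Omega),
\end{equation}
depends on the shape of $\Omega$. Only the trivial solution exists if $\Omega$ is strictly starshaped, whereas Bahri and Coron \cite{bc} found a positive solution whenever the reduced homology $\widetilde H_*(\Omega;\Z_2)$ is nontrivial. Clapp and Faya \cite{cf} transferred this theorem to \eqref{eq:system} for $\lambda>0$, under an algebraic condition in low dimensions, and asked whether it holds for $\lambda<0$.

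For $\lambda<0$, the existence results that we know of in bounded domains are of two kinds. Some concern domains with shrinking holes. They are due to Pistoia and Soave \cite{ps} for $N=3,4$, to Pistoia, Soave and Tavares \cite{pst} for $N=4$, and, very recently, to Gao, Guo and Zhang \cite{ggz} for $N\geq5$. The others rely on symmetries. The main theorem in \cite{cf} gives $n$ fully nontrivial solutions, one of them positive, in certain symmetric domains all of whose orbits have more than $\ell_n$ points. As $\ell_n\to\infty$, it gives only finitely many solutions if the group is finite. Infinitely many solutions were known when all orbits are infinite, and in $\R^N$; see \cite{cf,cp,glw}.

We obtain infinitely many positive solutions in a fixed domain, which need not have any symmetry. The exponents are restricted only in dimension $3$. We assume that
\begin{itemize}
\item[$(B)$] either $N\geq4$, or $N=3$ and $\min\{\alpha,\beta\}<2$.
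\end{itemize}

\begin{theorem} \label{thm:bc}
Assume $(B)$, and let $\Omega_0$ be a bounded smooth domain in $\R^N$ with $\widetilde H_*(\Omega_0;\Z_2)\neq0$. Among the smooth embeddings $\Upsilon:\overline\Omega_0\to\R^N$ there is a $\mathcal C^3$-open and dense set, depending only on $\Omega_0$, for which the system \eqref{eq:system} in $\Omega=\Upsilon(\Omega_0)$ has infinitely many positive fully nontrivial solutions for almost every $\lambda<0$. If the system is cubic, this holds for every $\lambda<0$.
\end{theorem}

This is a consequence of a more general result. Let $G$ be a finite subgroup of $O(N)$, possibly the trivial one. If $\Omega$ is $G$-invariant, we write $D^{1,2}_0(\Omega)^G$ for the space of $G$-invariant functions in $D^{1,2}_0(\Omega)$, and we set
$$S^G(\Omega):=\inf\left\{\int_\Omega|\nabla w|^2:\ w\in D^{1,2}_0(\Omega)^G,\ \int_\Omega|w|^{2^*}=1\right\}.$$
For the trivial group this is the best Sobolev constant $S$.

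\begin{theorem} \label{thm:main}
Assume $(B)$. Let $\Omega$ be a $G$-invariant bounded smooth domain such that $G$ acts freely on $\overline\Omega$ and $\widetilde H_*(\Omega/G;\Z_2)\neq0$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] The problem \eqref{eq:bc} has a positive $G$-invariant solution which is nondegenerate in $D^{1,2}_0(\Omega)^G$.
\item[(ii)] $S^G(\Omega)<|G|^{2/N}S$.
\end{enumerate}
Then, for almost every $\lambda<0$, the system \eqref{eq:system} has a sequence of positive $G$-invariant solutions $(u_j,v_j)$ with
$$0<\int_\Omega u_j^\alpha v_j^\beta\to0.$$
In particular, it has infinitely many positive fully nontrivial solutions. If the system is cubic, this holds for every $\lambda<0$.
\end{theorem}

Both components of a fully nontrivial solution are bounded away from zero in $L^{2^*}(\Omega)$. So, for large $j$, these solutions are not synchronized, i.e., $u_j$ and $v_j$ are not proportional.

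To compare with \cite[Corollary 1.4]{cf}, let the circle group $\mathbb S^1$ and its subgroups $\Z_m$ act on $\R^N\equiv\mathbb C^k\times\R^{N-2k}$ by multiplication on the first factor.

\begin{corollary} \label{cor:example}
Assume $(B)$. Let $\Theta$ be an $\mathbb S^1$-invariant bounded smooth domain and let $m>(S^{\mathbb S^1}(\Theta)/S)^{N/2}$. Suppose that $m$ is even, or that $k=1$, or that $N=2k$ and $\Theta$ is an annulus centered at the origin. Then the conclusion of Theorem \ref{thm:main} holds in every $\Z_m$-invariant bounded smooth domain $\Omega\supset\Theta$ whose closure does not meet $\{0\}\times\R^{N-2k}$.
\end{corollary}

Thus, one fixed finite group yields infinitely many solutions, all of them positive.

Some cases remain open. We answer the question in \cite{cf} for an open and dense set of domains, not for all of them. Unless the system is cubic, we cannot rule out a null set of exceptional values of $\lambda$. Our method does not apply if $N=3$ and $\alpha,\beta\geq2$. The finite multiplicity result in \cite{cf} has neither of the last two restrictions, and it allows actions which are not free.

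Let us describe the proof. We keep $u$ near a solution to the single equation, and build $v$ from a large number of bubbles placed along a cycle in $\Omega/G$. That many bubbles along a cycle lower the energy is the basic idea of \cite{bc}. We implement it with maxima of bubbles, instead of sums. The repulsion exerted by $u$ creates an energy barrier, which becomes arbitrarily low as the number of bubbles grows. This gives minimax values slightly above the levels at which $v$ can vanish by concentration. Solutions with one regular component and one made of bubbles were constructed in $\R^N$ by Chen, Medina and Pistoia \cite{cmp} and by Ceresa Dussel, Medina and Pistoia \cite{cdmp}, using reduction methods, with polygonal symmetry and $\lambda\to0^-$.

The main difficulty is that the positive solutions to \eqref{eq:system} in $\R^N$ are not classified, so the levels at which compactness fails are unknown. To avoid them we confine $u$, by means of an estimate which is independent of the energy of $v$; see Proposition \ref{prop:descent}. That estimate requires the interaction term to be small. We achieve this with Struwe's monotonicity trick \cite{s2} and, for the cubic system, with an a priori bound.

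Section \ref{sec:setting} contains the variational setting. The test functions are built in Section \ref{sec:test}, and the energy barrier is established in Section \ref{sec:barrier}. In Section \ref{sec:proofs} we prove the results stated above. The a priori bound is derived in the Appendix.

\section{The variational setting} \label{sec:setting}

The hypotheses of Theorem \ref{thm:main} are in force from now on. Exchanging the components, we may assume that $\beta\leq\alpha$. Then, by $(B)$,
\begin{equation} \label{eq:beta}
\text{either }\beta<2,\text{ or the system is cubic.}
\end{equation}
Multiplying $(u,v)$ by a constant, which changes $\lambda$ by a fixed positive factor, we may also assume that $\mu_2=1$. We write $\mu:=\mu_1$ and $\kappa:=-\lambda$.

Let $H:=D^{1,2}_0(\Omega)^G$ with the norm $\|u\|:=|\nabla u|_2$, where $|\cdot|_t$ is the $L^t$-norm. Functions in $H$ are extended by zero. We set $u^\pm:=\max\{\pm u,0\}$, $b:=\frac1NS^{N/2}$, and
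$$I(u):=\frac12\|u\|^2-\frac{\mu}{2^*}\int_\Omega(u^+)^{2^*},\qquad J(v):=\frac12\|v\|^2-\frac1{2^*}\int_\Omega(v^+)^{2^*},$$
$$P(u,v):=\int_\Omega(u^+)^\alpha(v^+)^\beta,\qquad E_\kappa(u,v):=I(u)+J(v)+\kappa P(u,v).$$
The functional $E_\kappa$ is of class $\mathcal C^1$ on $H\times H$. Testing with $(u^-,v^-)$ and using symmetric criticality, one sees that its critical points are positive $G$-invariant solutions to \eqref{eq:system}.

\begin{lemma} \label{lem:K}
There are a nonempty compact set $K\subset H$ of strictly positive critical points of $I$, on which $I$ takes a single value $a$, and a continuous map $\pi:H\to\R^k$, $k\geq1$, with the following properties. Set $\rho(u):=\mathrm{dist}(u,K)$. Then, for every small enough $r>0$:
\begin{enumerate}
\item[(a)] If $\rho(u_j)\leq r$, $u_j\rightharpoonup u$ and $\limsup I'(u_j)(u_j-u)\leq0$, then $u_j\to u$ in $H$.
\item[(b)] If $\rho(u)\leq r$ and $I'(u)=0$, then $u\in K$.
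\item[(c)] $I\geq a$ on $\{\rho\leq r,\ \pi=0\}$. If $u_j$ lies in this set and $I(u_j)\to a$, then $\rho(u_j)\to0$.
\item[(d)] For each $r'>0$ there is an affine map $\omega:\mathbb B^k\to\{\rho<r'\}$, defined on the closed unit ball of $\R^k$, such that $I\circ\omega\leq a$ on $\mathbb B^k$, $I\circ\omega<a$ on $\partial\mathbb B^k$, and $\deg(\pi\circ\omega,\mathbb B^k,0)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) holds for any compact set $K$. Indeed, set $z_j:=u_j-u$. Along a subsequence, $\limsup\|u_j-w\|\leq r$ for some $w\in K$, so $\limsup\|z_j\|\leq2r$. Since $\int_\Omega|u|^{2^*-1}|z_j|\to0$, we have
$$I'(u_j)z_j\geq\|z_j\|^2-C\|z_j\|^{2^*}+o(1).$$
Hence $z_j\to0$ if $r$ is small.

In case (i), $I$ has a nondegenerate critical point $w>0$. Let $K:=\{w\}$ and let $H^-\equiv\R^k$ be the negative space of $I''(w)$. We define $\pi(u)$ as the orthogonal projection of $u-w$ onto $H^-$, and $\omega(y):=w+ty$ with $t>0$ small. Then (b), (c) and (d) follow from Taylor's formula.

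In case (ii), the minimizing sequences for $S^G(\Omega)$ are relatively compact in $H$, because every orbit has $|G|$ points; see \cite{l,hv}. Let $\pi(u):=I'(u)u$ and let $K$ be the set of minimizers of $I$ on the Nehari manifold $\{u\neq0:\pi(u)=0\}$. Then $K$ is compact and nonempty, (c) holds, and (d) holds with $\omega(y):=(1+ty)w$, $w\in K$.

It remains to prove (b) in this case. Let $u_j\to w\in K$ be critical points of $I$. By elliptic regularity, they converge in $Y:=H\cap\mathcal C^1(\overline\Omega)$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $\Omega$. By Hopf's lemma, $w/\varphi>0$ on $\overline\Omega$. So the map $u\mapsto u^{2^*-1}=\varphi^{2^*-1}(u/\varphi)^{2^*-1}$ is real analytic from a neighborhood of $w$ in $Y$ into $\mathcal C(\overline\Omega)$. Thus, $I$ and $\nabla I:Y\to Y$ are analytic near $w$, and the derivative of $\nabla I$ is a compact perturbation of the identity. The Lyapunov-Schmidt reduction identifies the critical points of $I$ near $w$ with those of an analytic function of finitely many variables. By the \L ojasiewicz gradient inequality, such a function is locally constant on its critical set. Therefore $I(u_j)=a$, i.e., $u_j\in K$, for large $j$.
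\end{proof}

We fix such an $r$, with $4\mu r^2\leq S^2$.

\begin{lemma} \label{lem:directions}
For each $r'\in(0,r)$ there exist $\delta>0$ and a finite set $\Psi\subset H\cap\mathcal C^\infty_c(\Omega)$ such that, if $r'\leq\rho(u)\leq r$, then $I'(u)(\psi-u)<-\delta$ for some $\psi\in\Psi$.
\end{lemma}

\begin{proof}
Let $(\psi_i)$ be a sequence in $H\cap\mathcal C_c^\infty(\Omega)$ which is dense in $H$. If the claim is false, there are $u_j\rightharpoonup u$ with $r'\leq\rho(u_j)\leq r$ and $I'(u_j)(\psi_i-u_j)\geq-\frac1j$ for $i\leq j$. Hence $\liminf I'(u_j)(\psi-u_j)\geq0$ for all $\psi\in H$. Taking $\psi=u$, Lemma \ref{lem:K}(a) gives $u_j\to u$. Then $I'(u)(\psi-u)\geq0$ for all $\psi\in H$, so $I'(u)=0$. This contradicts Lemma \ref{lem:K}(b).
\end{proof}

Next we build a neighborhood of $K$ of Gromoll-Meyer type. Lemma \ref{lem:directions} with $r'=r/4$ yields $\ell>0$ such that the corresponding directions satisfy $I'(u)(\psi-u)<-\ell\|\psi-u\|$. Set
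$$\nu:=\frac{\ell r}6,\qquad g(u):=I(u)+\ell\left(\rho(u)-\frac r2\right)^+,\qquad W:=\{\rho\leq r,\ g\leq a+\nu\}.$$
Then
\begin{equation} \label{eq:exit}
I\leq a-2\nu\qquad\text{on }W\cap\{\rho=r\}.
\end{equation}
Fix $r_0\in(0,r/4)$ such that
\begin{equation} \label{eq:inner}
|I-a|<\nu\qquad\text{on }\{\rho\leq2r_0\}.
\end{equation}
In particular, $\{\rho\leq2r_0\}\subset W$. Applying Lemma \ref{lem:directions} once more, we get $\delta>0$ and a finite set $\Psi\subset H\cap\mathcal C_c^\infty(\Omega)$ such that, whenever $r_0\leq\rho(u)\leq r$, some $\psi_u\in\Psi$ satisfies
\begin{equation} \label{eq:psi}
\begin{aligned}
I'(u)(\psi_u-u)&<-\delta,\\
I'(u)(\psi_u-u)&<-\ell\|\psi_u-u\|\qquad\text{if }\rho(u)\geq r/4.
\end{aligned}
\end{equation}

The following proposition involves no bound on $\|v\|$. As in \cite{bt}, we test with the first Dirichlet eigenfunction $\varphi>0$ of $\Omega$.

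\begin{proposition} \label{prop:descent}
Given $\Lambda>0$, there exist $\tau,s_0>0$ such that
$$E_\kappa'(u,v)(\psi_u-u,\tau\varphi)<-\delta/2$$
for all $\kappa\in[0,\Lambda]$ and all $u,v\in H$ with $r_0\leq\rho(u)\leq r$ and $P(u,v)\leq s_0$.
\end{proposition}

\begin{proof}
Set $A:=\int_\Omega(v^+)^{2^*-1}\varphi$. As $\alpha+(\beta-1)=2^*-1$, Young's inequality gives, for $\rho(u)\leq r$,
\begin{equation} \label{eq:bt}
\partial_vE_\kappa(u,v)\varphi=\lambda_1\int_\Omega v\varphi-A+\kappa\beta\int_\Omega(u^+)^\alpha(v^+)^{\beta-1}\varphi\leq C_1-\frac A2,
\end{equation}
where $\lambda_1$ is the first eigenvalue. Since $|\psi|^\alpha\leq C\varphi$ for $\psi\in\Psi$, H\"older's inequality gives, with $P=P(u,v)$,
$$\partial_uP(u,v)(\psi_u-u)\leq\alpha P^{1-\frac1\alpha}\left(\int_\Omega|\psi_u|^\alpha(v^+)^\beta\right)^{\frac1\alpha}\leq C_2P^{1-\frac1\alpha}(1+A).$$
The constants do not depend on $u$, $v$ or $\kappa$. In view of \eqref{eq:psi}, it suffices to take $\tau:=\delta/(4C_1)$ and $s_0$ with $\Lambda C_2s_0^{1-1/\alpha}\leq\min\{\tau/2,\delta/4\}$.
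\end{proof}

As long as $u$ stays near $K$, the loss of compactness is the same as for the single equation.

\begin{lemma} \label{lem:PS}
Let $\kappa_j\to\kappa>0$, $\rho(u_j)\leq r$, $E_{\kappa_j}(u_j,v_j)\to c$ and $E'_{\kappa_j}(u_j,v_j)\to0$. Then, along a subsequence, $u_j\to u$ and $v_j\rightharpoonup v$ in $H$, $E'_\kappa(u,v)=0$ and $P(u_j,v_j)\to P(u,v)$. Moreover, $P(u,v)>0$ if $c\notin a+b\Z$.
\end{lemma}

\begin{proof}
The sequence is bounded, as $E_\kappa(u,v)-\frac1{2^*}E'_\kappa(u,v)(u,v)=\frac1N(\|u\|^2+\|v\|^2)$. So a subsequence converges weakly and a.e.\ to a critical point $(u,v)$ of $E_\kappa$. Since $P$ is convex in its first variable,
$$\partial_uP(u_j,v_j)(u_j-u)\geq P(u_j,v_j)-P(u,v_j).$$
As $(v_j^+)^\beta\rightharpoonup(v^+)^\beta$ in $L^{2^*/\beta}(\Omega)$, we have $P(u,v_j)\to P(u,v)\leq\liminf P(u_j,v_j)$. Hence $\limsup I'(u_j)(u_j-u)\leq0$. By Lemma \ref{lem:K}(a), $u_j\to u$, and therefore $P(u_j,v_j)\to P(u,v)$.

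Suppose that $P(u,v)=0$. Then $I'(u)=0$, so $u\in K$ and, as $u>0$, we get $v=0$. Consequently $(u_j^+)^\alpha(v_j^+)^{\beta-1}\to0$ in $L^{2N/(N+2)}(\Omega)$. Thus $v_j\rightharpoonup0$, $J'(v_j)\to0$, $\|v_j^-\|\to0$ and $J(v_j)\to c-a$. By Struwe's global compactness theorem \cite{s1}, $c-a$ is a finite sum of energies of positive solutions to $-\Delta U=U^{2^*-1}$ in $\R^N$. Each of them has energy $b$; see \cite{cgs}.
\end{proof}

\section{Topology and test functions} \label{sec:test}

The orbit space $X:=\overline\Omega/G$ is a compact connected $N$-manifold with nonempty boundary. We regard its points as subsets of $\overline\Omega$.

\begin{lemma} \label{lem:topology}
There exist $d\geq1$ and a smooth map $f:X\to\mathbb S^d$ with the following property. Given $w_0,\ldots,w_k\in H$ and $\eps>0$, there are a closed $d$-manifold $M$ and a smooth map $\iota:M\to\Omega/G$ such that $f\circ\iota$ has degree $1$ mod $2$, and each $w_i$ is at distance less than $\eps$ from $H\cap\mathcal C_c^\infty(\Omega\smallsetminus L)$, where $L:=\bigcup_{x\in M}\iota(x)$.
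\end{lemma}

\begin{proof}
Let $d$ be the largest integer with $H^d(X;\Z_2)\neq0$. Then $1\leq d\leq N-1$, and $H^j(X;\Z)$ is finite of odd order for $j>d$. So some integral class of degree $d$ is nonzero mod $2$. Moreover, $H^j(X;A)=0$ for $j>d$ and every module $A$ over the localized ring $\Z_{(2)}$. By obstruction theory, the image of that class in $H^d(X;\Z_{(2)})$ is induced by a map into the $2$-localization of $\mathbb S^d$. This space is an infinite mapping telescope of self-maps of $\mathbb S^d$ of odd degree. As $X$ is compact, the map factors through a finite stage, which is homotopy equivalent to $\mathbb S^d$. This gives $f$, which we may take to be smooth, and a class $\mathfrak z\in H_d(X;\Z_2)$ with $f_*\mathfrak z\neq0$.

Let $d\leq N-2$. By Thom's theorem \cite{t}, $\mathfrak z=\iota_*[M]$ for some closed manifold $M$ and some smooth map $\iota:M\to\Omega/G$. The compact set $L$ has finite $(N-2)$-dimensional Hausdorff measure, hence zero capacity. So $\mathcal C_c^\infty(\Omega\smallsetminus L)$ is dense in $D^{1,2}_0(\Omega)$, and the claim follows by averaging over $G$.

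Let $d=N-1$. Triangulate $X$, and lift a simplicial cycle representing $\mathfrak z$ to a $G$-invariant mod $2$ cycle in $\overline\Omega$. In $\R^N$ this cycle bounds a unique bounded region, which is therefore $G$-invariant. The part of this region contained in $\overline\Omega$ descends to a homology between $\mathfrak z$ and a cycle in $\partial X$. Hence $f$ has degree $1$ mod $2$ on some component $M$ of $\partial X$. We approximate the $w_i$ by functions in $H\cap\mathcal C_c^\infty(\Omega)$, and let $\iota$ push $M$ into a collar which does not meet their supports.
\end{proof}

Let $U_\eps(x):=a_N\big(\frac{\eps}{\eps^2+|x|^2}\big)^{\frac{N-2}2}$ be the standard bubble, which solves $-\Delta U=U^{2^*-1}$ and satisfies $\|U_\eps\|^2=|U_\eps|_{2^*}^{2^*}=S^{N/2}$. Fix $T>1$ with $T^{2^*-2}<2^*/2$, and $b_0>0$ such that
$$S^{N/2}\left(\frac{t^2}2-\frac{t^{2^*}}{2^*}\right)\leq b-3b_0\qquad\text{for }t\in[0,\tfrac12]\cup\{T\}.$$
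The next lemma plays the role of the energy estimates in \cite{bc}.

\begin{lemma} \label{lem:max}
Let $L\subset\Omega$ be compact, $0<R<\mathrm{dist}(L,\partial\Omega)$ and $V_\eps:=(U_\eps-U_\eps|_{\partial B_R(0)})^+$. There exist $\eps_1>0$ and $n_0\in\mathbb N$ such that, for all $n\geq n_0$, $\xi_1,\ldots,\xi_n\in L$, $t_1,\ldots,t_n\in[0,T]$ and $\eps\in(0,\eps_1]$, the function
$$v:=\max_{1\leq i\leq n}t_iV_\eps(\,\cdot-\xi_i)$$
satisfies $J(v)\leq nb$. If $\eps=\eps_1$, or if $t_i\in\{0,T\}$ for some $i$, then $J(v)\leq nb-b_0$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C_0$ depend only on $N$. Set $f_i:=t_iV_\eps(\cdot-\xi_i)$, $m_1:=0$ and $m_i:=\min\{f_i,\max_{j<i}f_j\}$. The identity $J(\max\{v_1,v_2\})+J(\min\{v_1,v_2\})=J(v_1)+J(v_2)$ gives
\begin{equation} \label{eq:sum}
J(v)=\sum_{i=1}^n\big(J(f_i)-J(m_i)\big).
\end{equation}
We have $\|V_\eps\|\leq\|U_\eps\|$ and, by convexity, $V_\eps^{2^*}\geq U_\eps^{2^*}-2^*a_N\eps^{\frac{N-2}2}R^{2-N}U_\eps^{2^*-1}$. Hence
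$$J(f_i)\leq S^{N/2}\left(\frac{t_i^2}2-\frac{t_i^{2^*}}{2^*}\right)+e\leq b+e,\qquad\text{where }e:=C_0(\eps/R)^{N-2}.$$
Since $0\leq m_i\leq TU_\eps(\cdot-\xi_i)$, Sobolev's inequality gives $|m_i|_{2^*}^{2^*}\leq T^{2^*-2}\|m_i\|^2$. By the choice of $T$, it follows that $J(m_i)\geq c|m_i|_{2^*}^2$.

Let $\eps_1:=\theta R$ with $\theta\in(0,\frac14)$. Call $i$ \emph{ordinary} if $\frac12<t_i<T$. If $j<i$ are ordinary and $|\xi_i-\xi_j|\leq\eps_1$, then $m_i\geq c\,\eps^{\frac{N-2}2}\eps_1^{2-N}$ on $B_{\eps_1}(\xi_i)$, so $J(m_i)\geq c(\eps/\eps_1)^{N-2}$. We fix $\theta$ so small that this lower bound is at least $2e$, and that $C_0\theta^{N-2}\leq b_0$. Then $e\leq b_0$.

The $i$-th term in \eqref{eq:sum} is at most $b-e-b_0$ if $i$ is not ordinary. It is at most $b-e$ if $i$ is ordinary and $|\xi_i-\xi_j|\leq\eps_1$ for some ordinary $j<i$. The remaining terms are at most $b+e$. Their centers are $\eps_1$-separated, so their number is bounded by some $n_1=n_1(L,\eps_1)$. Therefore
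$$J(v)\leq nb-(n-2n_1)e,$$
and we may subtract $b_0$ from the right-hand side if some index is not ordinary. Now take $n_0$ with $(n_0-2n_1)C_0\theta^{N-2}\geq b_0$.
\end{proof}

\section{An energy barrier} \label{sec:barrier}

Let $p_1,\ldots,p_q$ be distinct points in $\mathbb S^d$, and set
$$n:=q|G|,\qquad c_*:=a+nb.$$
Choose pairwise disjoint closed discs $\Delta_i\subset\mathbb S^d$, and identify each of them smoothly with the unit ball of $\R^d$, so that $p_i$ is the origin. Let $\theta$ be a smooth function with values in $[0,1]$ and support in the open unit ball, which equals $1$ near the origin. Define $\phi_i:X\to\R\times\R^d$ by $\phi_i(x):=\theta(f(x))\,(1,f(x))$ if $f(x)\in\Delta_i$, and $\phi_i(x):=0$ otherwise. We regard $\phi_i$ also as a function on $\overline\Omega$, and denote its first coordinate by $\theta_i$. For $v\in H$ we set
$$F_i(v):=\frac1{|G|S^{N/2}}\int_\Omega\phi_i\,(v^+)^{2^*}-(1,0),\qquad F:=(F_1,\ldots,F_q),$$
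$$\Xi(v):=|v|_1+\left|\|v\|^2-nS^{N/2}\right|.$$
Note that $\Xi>0$ on $H$. Assumption $(B)$ is used only in the following result.

\begin{proposition} \label{prop:barrier}
For each $\kappa>0$ there exists $\delta_0>0$ such that
$$E_\kappa(u,v)\geq c_*+\Xi(v)^3$$
whenever $\rho(u)\leq r$, $\pi(u)=0$, $F(v)=0$ and $\Xi(v)\leq\delta_0$.
\end{proposition}

\begin{proof}
Assume that the inequality fails along a sequence with $\rho(u)\leq r$, $\pi(u)=0$, $F(v)=0$ and $\Xi(v)\to0$. We omit the index of the sequence, pass to subsequences when needed, and write $P:=P(u,v)$ and $D:=\|v\|^2-nS^{N/2}$.

\emph{Step 1. The concentration points.} We have $v\rightharpoonup0$ and $D\to0$. By the concentration-compactness lemma \cite{l}, $(v^+)^{2^*}$ converges, as a measure, to a $G$-invariant sum of point masses $S^{N/2}m_l$ located at points $\xi_l\in\overline\Omega$, with $\sum_lm_l^{2/2^*}\leq n$. Let $\sum^{(i)}$ denote the sum over one point in each orbit on which $\theta_i>0$. As $F_i(v)=0$, we have $\sum^{(i)}m_l\theta_i(\xi_l)=1$. Hence $\sum^{(i)}m_l^{2/2^*}\geq1$, with equality only if there is a single orbit and $m_l=\theta_i(\xi_l)=1$. Every orbit has $|G|$ points, so equality holds for each $i$ and there are no other masses. The remaining coordinates of $F_i$ show that $f$ maps the $i$-th orbit to $p_i$.

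Thus, there are exactly $n$ points $\xi_1,\ldots,\xi_n$, each with $m_l=1$, and $\theta_i=1$ near the $i$-th orbit. In particular, $J(v)\to nb$. Since $I(u)\geq a$ and $E_\kappa(u,v)\leq c_*+o(1)$, Lemma \ref{lem:K}(c) gives $u\to w\in K$.

\emph{Step 2. Localization.} The Bianchi-Egnell inequality \cite{be} provides $c_N\in(0,1)$ such that, for each $z\in D^{1,2}(\R^N)$, there is a function $U=tU_\eps(\cdot-x)$, with $t\in\R$, satisfying
$$\|z\|^2-S|z|_{2^*}^2\geq c_N\|z-U\|^2.$$
Take disjoint balls $B_{r''}(\xi_l)$ and $r'<r''$. Let $\vartheta$ be the radial function which is $0$ in $B_{r'}(0)$, is a right angle outside $B_{r''}(0)$, and is affine in $\log|x|$ in between. Set
$$\chi_l:=\cos\vartheta(\cdot-\xi_l),\qquad\chi_0:=\Big(1-\sum_{l=1}^n\chi_l^2\Big)^{1/2},\qquad\mathcal W:=\sum_{l=0}^n|\nabla\chi_l|^2.$$
Then $|\mathcal W|_{N/2}\to0$ as $r'\to0$. We fix $r'$ so small that $|\mathcal W|_{N/2}\leq\frac{c_NS}{4(n+1)}$ and that each $\theta_i$ is constant on each $\overline\Omega\cap B_{r'}(\xi_l)$. The functions $v_l:=\chi_lv$ satisfy
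$$\|v\|^2=\sum_{l=0}^n\|v_l\|^2-\int_\Omega\mathcal Wv^2.$$

Let $A:=\Omega\smallsetminus\bigcup_lB_{r'}(\xi_l)$ and $\tau:=\int_A(v^+)^{2^*}$, so that $\tau\to0$. As $F(v)=0$ and $v$ is $G$-invariant, $\int_{B_{r'}(\xi_l)}(v^+)^{2^*}=S^{N/2}+O(\tau)$ for every $l$. Therefore
\begin{equation} \label{eq:J}
J(v)=nb+\tfrac12D+O(\tau),
\end{equation}
and $S|v_l|_{2^*}^2\geq S^{N/2}-C\tau$ for $l\geq1$. For $l\geq1$, we use the Bianchi-Egnell inequality to write $v_l=t_lU_{\eps_l}(\cdot-x_l)+z_l$. Setting $z_0:=v_0$ and $e:=\sum_{l=0}^n\|z_l\|^2$, we obtain
$$D\geq c_Ne-\int_\Omega\mathcal Wv^2-C\tau.$$
It follows that $e\to0$. Then Step 1 implies that $t_l\to1$, $\eps_l\to0$ and $x_l\to\xi_l$.

Let $\sigma:=\max_l\eps_l^{(N-2)/2}$. As $|v|\leq\sum_l|v_l|$, we have $|v|\leq C\sigma+\sum_l|z_l|$ on $A$. Since $\mathcal W=0$ in $\Omega\smallsetminus A$, the inequalities of H\"older and Sobolev give $\int_\Omega\mathcal Wv^2\leq C\sigma^2+\frac{c_N}2e$. Hence
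\begin{equation} \label{eq:D}
D\geq\frac{c_N}2e-C\sigma^2-C\tau,\qquad\tau\leq C(\sigma^2+e)^{2^*/2},\qquad|v|_1^2\leq C(\sigma^2+e).
\end{equation}

\emph{Step 3. We claim that $\sigma^2=o(e+P)$.} If not, we may assume that $e+P\leq C\sigma^2$ and that the maximum defining $\sigma$ is attained at $l=1$. Then $z_1/\sigma$ converges weakly and a.e.\ to some $z\in D^{1,2}(\R^N)$, so
$$v_1/\sigma\to Z+z\quad\text{a.e. in }\R^N,\qquad\text{where }Z(x):=a_N|x-\xi_1|^{2-N}.$$
Outside $\Omega$ we have $Z=-z\in L^{2^*}$. As $Z^{2^*}$ is not integrable on any cone with vertex $\xi_1$, this forces $\xi_1\in\Omega$. Since $v_1^+\leq v^+$, Fatou's lemma gives
$$\int_\Omega w^\alpha\big((Z+z)^+\big)^\beta\leq\liminf\sigma^{-\beta}P\leq C\liminf\sigma^{2-\beta}.$$
If $\beta<2$, this implies that $Z\leq|z|$ in $\Omega$, which is impossible. Otherwise, by \eqref{eq:beta}, $\beta=2$ and $N=4$. Then it implies that $|x-\xi_1|^{-2}$ is square integrable near $\xi_1$, which is also false.

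\emph{Step 4.} By Step 3 and \eqref{eq:D}, we have $\tau=o(e+P)$ and $D\geq\frac{c_N}2e-o(e+P)$. In particular, $D\geq|D|-o(e+P)$. So \eqref{eq:J} and \eqref{eq:D} yield
$$E_\kappa(u,v)-c_*\geq\tfrac12D+\kappa P-o(e+P)\geq c\,(|D|+e+P)\geq c'\,\Xi(v)^2$$
with $c,c'>0$. As $\Xi(v)\to0$, this contradicts our assumption.
\end{proof}

\section{Multiplicity of positive solutions} \label{sec:proofs}

\subsection{The minimax values}

Fix $\Lambda>1$, and a map $\omega$ as in Lemma \ref{lem:K}(d) with $r'=r_0$. Let $\eta>0$ satisfy
$$5\eta<b,\qquad3\eta\leq b_0,\qquad I\circ\omega\leq a-3\eta\ \text{ on }\partial\mathbb B^k.$$
Everything constructed in this subsection depends on $\Lambda$ and $\eta$.

We apply Lemma \ref{lem:topology} to the coefficients of $\omega$. This gives $M$, $\iota$, $L$ and an affine map $\widetilde\omega:\mathbb B^k\to H\cap\mathcal C_c^\infty(\Omega\smallsetminus L)$ such that the maps $\omega_\zeta:=(1-\zeta)\omega+\zeta\widetilde\omega$, $\zeta\in[0,1]$, satisfy
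\begin{equation} \label{eq:omega}
\rho\circ\omega_\zeta<r_0\ \text{ and }\ I\circ\omega_\zeta\leq a+\eta\ \text{ on }\mathbb B^k,\qquad I\circ\omega_\zeta\leq a-2\eta\ \text{ on }\partial\mathbb B^k.
\end{equation}
Let $R>0$ be smaller than the distance from $L$ to $\partial\Omega$ and to the supports of all functions $\widetilde\omega(y)$. Take $\eps_1$ and $n_0$ from Lemma \ref{lem:max}, fix $q\geq n_0$, and choose distinct regular values $p_1,\ldots,p_q$ of $f\circ\iota$. Let $n$, $c_*$, $F$ and $\Xi$ be as in Section \ref{sec:barrier}, and let $\delta_0$ be given by Proposition \ref{prop:barrier} for $\kappa=1/\Lambda$. The same $\delta_0$ serves for all $\kappa\geq1/\Lambda$.

Let $\Sigma$ be the quotient of $(M\times[0,T])^q$ by the permutations of the factors, and let $\partial\Sigma$ be the set of points $z=[(x_1,t_1),\ldots,(x_q,t_q)]$ with $t_i\in\{0,T\}$ for some $i$. Then $\Sigma$ is a compact polyhedron of dimension $q(d+1)$. Outside a subpolyhedron of codimension $d+1\geq2$ it is a manifold with boundary $\partial\Sigma$. Hence $(\Sigma,\partial\Sigma)$ has a fundamental class with $\Z_2$-coefficients, and the mod $2$ degree is defined. We define a continuous map $\Phi_\eps:\Sigma\to H$ by
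$$\Phi_\eps(z):=\max\{t_iV_\eps(\,\cdot-\xi):1\leq i\leq q,\ \xi\in\iota(x_i)\}.$$

\begin{lemma} \label{lem:degree}
If $\eps$ is small enough, then $F\circ\Phi_\eps$ does not vanish on $\partial\Sigma$, its mod $2$ degree at $0$ is $1$, and $\Xi(\Phi_\eps(z))<\delta_0$ whenever $F(\Phi_\eps(z))=0$.
\end{lemma}

\begin{proof}
Define $F^0:\Sigma\to\R^{q(d+1)}$ by $F^0_i(z):=\sum_jt_j^{2^*}\phi_i(\iota(x_j))-(1,0)$. Let $\Sigma'$ be the compact set of those $z$ for which each $\Delta_i$ contains exactly one of the points $f(\iota(x_j))$. On $\Sigma'$ the $n$ centers are uniformly separated, so $F\circ\Phi_\eps\to F^0$ uniformly on $\Sigma'$ as $\eps\to0$. If $z\notin\Sigma'$, some $\Delta_i$ contains none of these points. Then $F^0_i(z)=(-1,0)$ and $F_i(\Phi_\eps(z))=(-1,0)+o(1)$, uniformly in $z$. So, as $\eps\to0$, the zeros of the linear homotopy between $F\circ\Phi_\eps$ and $F^0$ approach the zeros of $F^0$.

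After reordering, the zeros of $F^0$ are given by $t_i=1$ and $f(\iota(x_i))=p_i$ for all $i$. They are regular zeros, they lie in the interior of the manifold part of $\Sigma$, and their number $\prod_i\#(f\circ\iota)^{-1}(p_i)$ is odd. This proves the first two statements. Finally, if $\eps\to0$ and $z$ tends to a zero of $F^0$, then $|\Phi_\eps(z)|_1\to0$ and $\|\Phi_\eps(z)\|^2\to nS^{N/2}$.
\end{proof}

Let $Q:=\mathbb B^k\times\Sigma\times[0,2]$. We write $\partial Q=Q_0\cup Q_1$, where $Q_0:=\mathbb B^k\times\Sigma\times\{0\}$ and $Q_1$ is the union of the other closed faces. For $\eps_0\in(0,\eps_1)$ we define $\gamma_0:Q\to W\times H$ by
$$\gamma_0(y,z,\zeta):=\begin{cases}(\omega_\zeta(y),\ \Phi_{\eps_0}(z))&\text{if }\zeta\in[0,1],\\(\widetilde\omega(y),\ \Phi_{(2-\zeta)\eps_0+(\zeta-1)\eps_1}(z))&\text{if }\zeta\in[1,2].\end{cases}$$
For $\zeta\geq1$ the two components have disjoint supports. For $\zeta\leq1$ the first one ranges over a compact set which is independent of $\eps_0$. Hence $\max_QP\circ\gamma_0\to0$ as $\eps_0\to0$. We fix $\eps_0$ so that Lemma \ref{lem:degree} applies and $\Lambda\max_QP\circ\gamma_0<\min\{\eta,\delta_0^3\}$. Then \eqref{eq:omega} and Lemma \ref{lem:max} give, for $\kappa\leq\Lambda$,
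\begin{equation} \label{eq:gamma0}
\max_QE_\kappa\circ\gamma_0\leq c_*+2\eta,\qquad\max_{Q_0}E_\kappa\circ\gamma_0<c_*+\delta_0^3,\qquad\max_{Q_1}E_\kappa\circ\gamma_0<c_*.
\end{equation}

Let $\Gamma$ be the set of continuous maps $\gamma:Q\to W\times H$ which coincide with $\gamma_0$ on $\partial Q$. For $\kappa\in[1/\Lambda,\Lambda]$ we define
$$c(\kappa):=\inf_{\gamma\in\Gamma}\,\max_{[\gamma]}E_\kappa,\qquad\text{where }[\gamma]:=\{(u,v)\in\gamma(Q):I(u)\geq a-\nu\}.$$
This is a nondecreasing function of $\kappa$.

\begin{lemma} \label{lem:linking}
For every $\kappa\in[1/\Lambda,\Lambda]$,
$$\max_{\partial Q}E_\kappa\circ\gamma_0<c_*+\delta_0^3\leq c(\kappa)\leq c_*+2\eta.$$
\end{lemma}

\begin{proof}
By \eqref{eq:gamma0}, only the middle inequality needs proof. Set $\mathcal F(u,v):=(\pi(u),F(v),\Xi(v)-\delta_0)$. This map takes values in a Euclidean space of the same dimension as $Q$. Consider a point of $\partial Q$ at which the first two components of $\mathcal F\circ\gamma_0$ vanish. If it lies in $Q_1$, the last component is positive, by \eqref{eq:gamma0} and Proposition \ref{prop:barrier}. If it lies in $Q_0$, the last component is negative, by Lemma \ref{lem:degree}.

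So $\mathcal F\circ\gamma_0\neq0$ on $\partial Q$. We compute the mod $2$ degree of $\mathcal F\circ\gamma_0/|\mathcal F\circ\gamma_0|$ on $\partial Q$ at the point $(0,0,-1)$. It equals the degree of $(\pi\circ\omega)\times(F\circ\Phi_{\eps_0})$ on $Q_0$, which is $1$. Consequently, for each $\gamma\in\Gamma$ there is $(u,v)\in\gamma(Q)$ with $\mathcal F(u,v)=0$. By Lemma \ref{lem:K}(c), $(u,v)\in[\gamma]$ and, by Proposition \ref{prop:barrier}, $E_\kappa(u,v)\geq c_*+\delta_0^3$.
\end{proof}

\subsection{Palais-Smale sequences with small interaction}

Let $s_0=s_0(\Lambda)$ be given by Proposition \ref{prop:descent}. It does not depend on $\eta$.

\begin{lemma} \label{lem:deformation}
Let $0<s\leq s_0/3$ and $1/\Lambda\leq\kappa<\kappa+h\leq\Lambda$, and assume that $c(\kappa+h)<c(\kappa)+hs$. Then there exist $t_j\in[0,h]$ and $u_j,v_j\in H$ such that $\rho(u_j)\leq r_0$,
$$E'_{\kappa+t_j}(u_j,v_j)\to0,\qquad\lim E_\kappa(u_j,v_j)\in[c(\kappa),c(\kappa)+hs],\qquad\lim P(u_j,v_j)\leq2s,$$
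and either $t_j=0$ for all $j$, or $P(u_j,v_j)\geq s$ for all $j$.
\end{lemma}

\begin{proof}
Write $c:=c(\kappa)$ and $\widehat E:=E_\kappa+h(P-s)^+=\max\{E_\kappa,E_{\kappa+h}-hs\}$. For $\vartheta>0$ consider the closed set
$$\mathcal R:=\{(u,v)\in W\times H:\ I(u)\geq a-\nu,\ E_\kappa(u,v)\geq c-\vartheta,\ \widehat E(u,v)\leq c+hs\}.$$
On $\mathcal R$ we have $P\leq2s+\vartheta/h$ and, by \eqref{eq:exit}, $\rho(u)<r$.

Suppose that the conclusion is false. Then, for $\vartheta$ small enough, every $(u,v)\in\mathcal R$ with $\rho(u)\leq r_0$ satisfies $\|E'_{\kappa+t}(u,v)\|>\vartheta$ for $t=0$ and, if $P(u,v)\geq s$, for all $t\in[0,h]$. We may also assume that $\vartheta\leq\min\{hs,\delta/2\}$ and, by Lemma \ref{lem:linking}, that $\mathcal R\cap\gamma_0(\partial Q)=\emptyset$.

To each $(u,v)\in\mathcal R$ we assign a vector $Z\in H\times H$ such that
\begin{equation} \label{eq:Z}
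E'_\kappa(u,v)Z<-\vartheta,\qquad\text{and}\qquad E'_{\kappa+h}(u,v)Z<-\vartheta\quad\text{if }P(u,v)\geq s.
\end{equation}
If $\rho(u)>r_0$, we take $Z:=(\psi_u-u,\tau\varphi)$. This is allowed by Proposition \ref{prop:descent}, because $P\leq3s\leq s_0$. If $\rho(u)\leq r_0$, we take $Z:=-Y/\|Y\|$, where $Y:=\nabla E_\kappa(u,v)$ if $P(u,v)<s$, and otherwise $Y$ is the point of least norm on the segment joining $\nabla E_\kappa(u,v)$ to $\nabla E_{\kappa+h}(u,v)$. By \eqref{eq:psi}, the first component $Z_1$ of $Z$ satisfies
\begin{equation} \label{eq:Z1}
I'(u)Z_1\leq0\quad\text{if }\rho(u)\geq2r_0,\qquad I'(u)Z_1\leq-\ell\|Z_1\|\quad\text{if }\rho(u)\geq r/2.
\end{equation}
Moreover, \eqref{eq:Z} and \eqref{eq:Z1} hold, with the same $Z$, in an open neighborhood of $(u,v)$. We take this neighborhood to be contained in $\{\rho(u)<r\}$ and disjoint from $\gamma_0(\partial Q)$. We glue these constant fields, and the zero field on the complement of $\mathcal R$, by a locally Lipschitz partition of unity. The resulting field is bounded, so it has a global flow.

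This flow fixes $\gamma_0(\partial Q)$ and $\{\rho(u)\geq r\}$. By \eqref{eq:Z}, $E_\kappa$ and $\widehat E$ are nonincreasing along it, and $E_\kappa$ decreases at rate at least $\vartheta$ in $\mathcal R$. By \eqref{eq:Z1}, $I(u)$ and $g(u)$ are nonincreasing as long as $\rho(u)\geq2r_0$. So, by \eqref{eq:inner}, the sets $W\times H$ and $\{I(u)<a-\nu\}$ are positively invariant.

Take $\gamma\in\Gamma$ with $E_{\kappa+h}\leq c+hs$ on $[\gamma]$. Then $E_\kappa\leq\widehat E\leq c+hs$ on $[\gamma]$. Let $\gamma'\in\Gamma$ be its image under the flow at time $2+hs/\vartheta$. The set $[\gamma']$ contains a point where $E_\kappa\geq c$. The trajectory which ends at this point starts in $[\gamma]$ and lies entirely in $\mathcal R$. Hence $E_\kappa$ decreases along it by more than $hs$. This is a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
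Fix $\Lambda>1$ and $s\in(0,s_0/3]$. Let $\mathcal B(\Lambda,s)$ be the set of $\kappa\in(1/\Lambda,\Lambda)$ for which $E_\kappa$ has no critical point with $0<P\leq2s$. The values of $\kappa$ for which the conclusion fails are covered by countably many of these sets. So it suffices to show that $\mathcal B(\Lambda,s)$ is a null set, and that it is empty if the system is cubic.

For small $\eta>0$, let $c$ be the minimax function defined above. Suppose that $c$ is differentiable at $\kappa$ and that $c'(\kappa)<s$. Then Lemma \ref{lem:deformation} applies for all small $h$. A diagonal argument gives a sequence as in Lemma \ref{lem:PS}, at the level $c(\kappa)$, with $\lim P\leq2s$. By Lemma \ref{lem:linking},
$$a+nb<c(\kappa)<a+(n+1)b.$$
So Lemma \ref{lem:PS} shows that $\kappa\notin\mathcal B(\Lambda,s)$. Thus $c'\geq s$ at almost every point of $\mathcal B(\Lambda,s)$. As $c$ is nondecreasing and its oscillation is at most $2\eta$, the outer measure of $\mathcal B(\Lambda,s)$ is at most $2\eta/s$. Letting $\eta\to0$, we conclude that it is zero.

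Now let the system be cubic, and suppose that $\kappa\in\mathcal B(\Lambda,s)$. For small $\eta$ set $h:=3\eta/s$. Then $c(\kappa+h)-c(\kappa)\leq2\eta<hs$, so Lemma \ref{lem:deformation} applies. If $t_j=0$ for all $j$, we have a Palais-Smale sequence for $E_\kappa$ at a level in $(c_*,c_*+5\eta]$. Since $5\eta<b$, Lemma \ref{lem:PS} gives $\kappa\notin\mathcal B(\Lambda,s)$. Hence the other alternative holds, and Lemma \ref{lem:PS} yields $\kappa_\eta\in[\kappa,\kappa+3\eta/s]$ and a critical point $(u_\eta,v_\eta)$ of $E_{\kappa_\eta}$ with
$$\rho(u_\eta)\leq r,\qquad s\leq P(u_\eta,v_\eta)\leq2s.$$
By Proposition \ref{prop:apriori}, $\|v_\eta\|^2\leq\int_\Omega v_\eta^4$ remains bounded as $\eta\to0$. So we may apply Lemma \ref{lem:PS} to these solutions. We obtain a critical point of $E_\kappa$ with $s\leq P\leq2s$, which contradicts the choice of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
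Let $\mathcal U$ be the set of smooth embeddings $\Upsilon$ for which \eqref{eq:bc} has a nondegenerate positive solution in $\Upsilon(\Omega_0)$. It is $\mathcal C^3$-open, by the implicit function theorem.

To see that it is dense, we use generic nondegeneracy under perturbations of the domain; see \cite{st} and \cite[Chapter 6]{h}. For all $m\geq3$ and $j\in\mathbb N$, the $\mathcal C^m$-embeddings for which every positive solution $w\leq j$ is nondegenerate form an open and dense set. (The transversality condition required there holds. An element $\psi$ of the kernel of the linearized operator which annihilates all variations of the domain satisfies $\partial_\nu w\,\partial_\nu\psi=0$ on the boundary, so $\psi=0$ by Hopf's lemma and unique continuation. As the Fredholm index is zero, a $\mathcal C^1$ nonlinearity suffices.) By Baire's theorem, all positive solutions are nondegenerate for a dense set of smooth embeddings. By \cite{bc}, a positive solution exists in each of these domains. So $\mathcal U$ is dense.

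For $\Upsilon\in\mathcal U$ we apply Theorem \ref{thm:main}(i) with the trivial group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
The group $\Z_m$ acts freely on $\overline\Omega$, and $S^{\Z_m}(\Omega)\leq S^{\mathbb S^1}(\Theta)<m^{2/N}S$. If $m$ is even, the covering $\Omega\to\Omega/\Z_m$ gives an epimorphism from the fundamental group of $\Omega/\Z_m$ onto $\Z_2$. If $k=1$, the map $(z,x)\mapsto z^m/|z|^m$ induces a retraction of $\Omega/\Z_m$ onto the image of an $\mathbb S^1$-orbit in $\Theta$, which is a circle. In the third case, the radial projection retracts $\Omega/\Z_m$ onto a lens space. So $\widetilde H_*(\Omega/\Z_m;\Z_2)\neq0$ in all cases, and Theorem \ref{thm:main}(ii) applies.
\end{proof}

\appendix

\section{Appendix. An a priori bound for the cubic system}

Here $N=4$, $\alpha=\beta=2$ and $d(x):=\mathrm{dist}(x,\partial\Omega)$.

\begin{proposition} \label{prop:apriori}
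Given $\Lambda,s>0$, there exists $C>0$ such that $v\leq C$ for every critical point $(u,v)$ of $E_\kappa$ with $0<\kappa\leq\Lambda$, $\rho(u)\leq r$ and $P(u,v)\geq s$.
\end{proposition}

In the interior we use moving spheres, as in the proof of Schoen's Harnack inequality given in \cite{lz}. Near the boundary we use moving planes after an inversion, as in \cite{fln}. In both cases an auxiliary function absorbs the coupling term. The continuation argument is that of \cite{bn}, in the following form.

\begin{lemma} \label{lem:moving}
Let $O_t$, $t\in(0,t_0]$, be bounded open sets in $\R^4$ whose characteristic functions depend continuously on $t$ in $L^1$. Let $z_t$ be measurable in $\R^4$ and bounded in $O_t$, with $t\mapsto z_t(x)$ continuous for a.e.\ $x$. Assume that the measure $\mathfrak m(t)$ of $O_t\cap\{z_t<0\}$ tends to $0$ as $t\to0$, and that, for some $C$ independent of $t$,
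\begin{equation} \label{eq:moving}
z_t(x)>-C\int_{O_t}\frac{z_t^-(y)}{|x-y|^2}\,\mathrm dy\qquad\text{for all }x\in O_t.
\end{equation}
Then $z_t>0$ in $O_t$ for all $t\in(0,t_0]$.
\end{lemma}

\begin{proof}
By \eqref{eq:moving}, $\sup_{O_t}z_t^-\leq C'\mathfrak m(t)^{1/2}\sup_{O_t}z_t^-$. So either $\mathfrak m(t)=0$ or $\mathfrak m(t)\geq(C')^{-2}$. If $\mathfrak m(t)=0$, then $z_t>0$ in $O_t$, and hence $\mathfrak m(t')\to0$ as $t'\to t$. Thus the set $\{\mathfrak m=0\}$ is open and nonempty. It is closed, because $\mathfrak m$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
All solutions are smooth on $\overline\Omega$, and $K$ is bounded in $L^\infty(\Omega)$. The constants $c$ and $C$ below do not depend on the solution. Let $w\in K$ satisfy $\|u-w\|\leq r$. Testing $-\Delta u\leq\mu u^3$ with $u^3$, and using $4\mu r^2\leq S^2$, we get
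$$\tfrac34\|u^2\|^2\leq2\mu\int_\Omega\big(w^2+(u-w)^2\big)u^4\leq C+\tfrac12\|u^2\|^2.$$
So $|u|_8\leq C$. Elliptic estimates and comparison give $u\leq C$, and then $u\leq Cd$. Hence
$$-\Delta v+Vv=v^3,\qquad\text{with }0\leq V:=2\kappa u^2\leq Cd^2\leq C_0.$$
By \eqref{eq:bt}, $\int_\Omega v^3d\leq C$. Also, $s\leq C\int_\Omega v^2d^2\leq C(\int_\Omega v^3d)^{2/3}$. The Green function of $-\Delta+C_0$ is bounded below by $c\,d(x)d(y)$, and $(-\Delta+C_0)v\geq v^3$. In summary,
\begin{equation} \label{eq:bounds}
0\leq V\leq Cd^2,\qquad\int_\Omega v^3d\leq C,\qquad v\geq cd.
\end{equation}

Suppose that $m:=\max v=v(x_0)\to\infty$ along a sequence of solutions, whose index we omit. Passing to a subsequence, one of the following cases occurs.

\emph{Case 1: $d(x_0)\geq m^{-1/4}$.} We take $x_0$ as the origin and set $R:=\frac12m^{-1/4}$, so that $v\geq cR$ on $\overline{B_R(0)}$. By \cite{cgs}, $m^{-1}v(y/m)\to U(y):=8/(8+|y|^2)$ locally uniformly. For $0<t\leq3/m$ let
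$$O_t:=\{t<|x|<R\},\qquad v_t(x):=\frac{t^2}{|x|^2}\,v\Big(\frac{t^2x}{|x|^2}\Big),\qquad z_t:=v-v_t.$$
We have $-\Delta v_t\leq v_t^3$ and $v_t\leq mt^2|x|^{-2}\leq m$ in $O_t$. Hence $\mathfrak m(t)\to0$ as $t\to0$, and
$$(-\Delta+C_0)z_t\geq-3m^2z_t^--C_0mt^2|x|^{-2}\qquad\text{in }O_t.$$
The function $h_t(x):=C_0mt^2\big((|x|/t)^{1/2}-1\big)$ is positive in $O_t$. As $\Delta|x|^{1/2}=\frac54|x|^{-3/2}$ and $C_0R^2\leq\frac14$ for large $m$, it satisfies $(-\Delta+C_0)h_t\leq-C_0mt^2|x|^{-2}$ there. On $|x|=t$ we have $h_t=z_t=0$. On $|x|=R$ we have $h_t+v_t\leq Cm^{-1/2}\leq cR\leq v$ for large $m$. So the maximum principle gives
\begin{equation} \label{eq:h}
h_t(x)-z_t(x)\leq Cm^2\int_{O_t}\frac{z_t^-(y)}{|x-y|^2}\,\mathrm dy\qquad\text{in }O_t.
\end{equation}
By Lemma \ref{lem:moving}, $v_{3/m}\leq v$ in $O_{3/m}$. Rescaling and passing to the limit, we obtain $9|y|^{-2}U(9y/|y|^2)\leq U(y)$ for $|y|>3$. This is false for large $|y|$.

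\emph{Case 2: $d(x_0)<m^{-1/4}$.} Let $\bar x$ be the point of $\partial\Omega$ closest to $x_0$. We apply the Kelvin transform with respect to an exterior ball of fixed radius $r_1$ which is tangent to $\partial\Omega$ at $\bar x$. The transformed function $\widetilde v\leq Cm$ solves $-\Delta\widetilde v+\widetilde V\widetilde v=\widetilde v^3$ in a domain $\widetilde\Omega$ contained in that ball. The bounds \eqref{eq:bounds} hold for $\widetilde v$, $\widetilde V$ and the distance $\widetilde d$ to $\partial\widetilde\Omega$. We choose coordinates in which $\bar x=0$ and $e_1$ is the inner normal to $\widetilde\Omega$ at $0$. Then $\widetilde\Omega\subset\{2r_1x_1>|x|^2\}$ and, near $0$, $\widetilde\Omega$ is the epigraph of a nonnegative function with small slope.

For $0<t\leq3m^{-1/4}$, let $x^t$ be the reflection of $x$ in the hyperplane $\{x_1=t\}$, and set
$$O_t:=\widetilde\Omega\cap\{x_1<t\},\qquad z_t(x):=\widetilde v(x^t)-\widetilde v(x).$$
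For large $m$ and $x\in O_t$ we have $x^t\in\widetilde\Omega$ and $t-x_1\leq\widetilde d(x^t)\leq2t$. Hence, for some fixed $c_1>0$,
$$z_t\geq c_1(t-x_1)\ \text{ on }\partial O_t,\qquad-\Delta z_t\geq-Cm^2z_t^--f_t\ \text{ in }O_t,$$
where $f_t(x):=(\widetilde V\widetilde v)(x^t)$ in $O_t$ and $f_t:=0$ elsewhere. By \eqref{eq:bounds},
$$\int f_t^5\leq Ct^9m^2\int_{\widetilde\Omega}\widetilde v^3\widetilde d\leq Cm^{-1/4}.$$
Let $\psi_t$ be the Green potential of $f_t$ in the half-space $\{x_1<t\}$. It is the Newtonian potential of the odd extension of $f_t$. As $|x|^{-3}\in L^{5/4}_{\mathrm{loc}}(\R^4)$, we have $|\nabla\psi_t|\leq C|f_t|_5$. So $0\leq\psi_t\leq\frac{c_1}2(t-x_1)$ for large $m$. The function $h_t:=c_1(t-x_1)-\psi_t$ is therefore positive in $O_t$. It satisfies $-\Delta h_t=-f_t$ in $O_t$ and $h_t\leq z_t$ on $\partial O_t$. Hence \eqref{eq:h} holds, and Lemma \ref{lem:moving} shows that $t\mapsto\widetilde v(te_1)$ is increasing on $(0,3m^{-1/4}]$.

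The inversion preserves the normal line through $\bar x$, which contains $x_0$, and its conformal factor tends to $1$ at $\bar x$. It follows that $v\geq(1-o(1))m$ on the segment of the inner normal where $m^{-1/4}\leq d\leq3m^{-1/4}$. Let $x'$ be the midpoint of this segment. A subsequence of $m^{-1}v(x'+y/m)$ converges to a positive solution to $-\Delta U=U^3$ in $\R^4$ which equals $1$ on a line. By \cite{cgs}, every positive solution is a standard bubble, so this is impossible.
\end{proof}

\end{document}
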